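\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}

\title{\boldmath Many-body Sommerfeld enhancement and dark radiation production in condensed bosonic warm dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the production of dark radiation (DR) by the annihilation $\chi\chi\to\phi\phi$ of partially condensed bosonic warm dark matter (BWDM), treating the Yukawa force carried by $\phi$ as a many-body interaction. For a universe containing radiation and matter, we obtain the Sommerfeld factor of the condensate in closed form, to all orders in the collective response. For a light mediator it is independent of the mediator mass, and its excess over unity is the density variance that the force generates in the condensate. A homogeneous condensate therefore has no large enhancement. The critical condensate fraction is $r_{\rm c}\simeq2-\sqrt2$, rather than the value of order $10^{-9}$ found with two-body factors, and the thermal--condensate channel dominates for $1/3<r<4/5$. We then use the uncertainty relation to bound the force for which the gas can stay homogeneous between equality and recombination, for any condensate fraction and any initial fluctuations. For a coupling $g=0.1\,\mathrm{eV}$, the lower limit on the mass of homogeneous BWDM rises from $4\times10^{5}\,\mathrm{eV}$ to $6.6\times10^{11}\,\mathrm{eV}$. For BWDM masses from $1\,\mathrm{keV}$ to $10^{15}\,\mathrm{eV}$ and mediators lighter than $10^{-18}\,\mathrm{eV}$, a weakly coupled homogeneous gas yields $\Delta N_{\rm eff}<10^{-42}$.}

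\begin{document}
\maketitle
\flushbottom

\section{Introduction}

The cosmic microwave background (CMB) measures the radiation content of the early Universe accurately \cite{Planck}. It thereby tests dark sectors that have no contact with ordinary matter except through gravity. One such test is the conversion of dark matter (DM) into dark radiation (DR), usually quoted as a shift $\Delta N_{\rm eff}$ in the effective number of relativistic species. Annihilation can cause this conversion at late times if a light mediator enhances the cross section at low velocity \cite{Hisano,ArkaniHamed,Bringmann}.

Bosonic warm dark matter (BWDM) with a Bose--Einstein condensate seems well suited to this mechanism, because the condensed particles are at rest. Zhang \cite{Zhang} recently studied this possibility for a scalar $\chi$ of mass $M$ and a mediator $\phi$ of mass $m$. In that work each pair receives its two-body Sommerfeld factor, and condensed pairs receive the saturated value $\pi\alpha M/m$, where $\alpha$ is the strength of the Yukawa potential. At the reference point of Ref.~\cite{Zhang} this factor is about $10^{16}$. The condensate then dominates annihilation once its fraction $r$ exceeds about $7\times10^{-10}$. The limit $\Delta N_{\rm eff}\le0.107$ requires $M\ge2.0\times10^{3}\,\mathrm{eV}$ for $r=0$ and $M\ge4.0\times10^{5}\,\mathrm{eV}$ for $r=1$.

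A two-body factor, however, describes an isolated pair. At the same reference point, one cubic Bohr radius contains more than $10^{22}$ particles at matter--radiation equality. The pair correlation must then be computed for the whole gas. Existing corrections to the Sommerfeld effect address unitarity \cite{Blum} and the influence of a hot plasma on dilute DM \cite{KimLaine,Binder}. Here the medium is the degenerate DM itself.

Several ingredients of the many-body problem are known. Inelastic rates in a Bose gas measure local correlation functions, and condensation removes the bunching that is present in a thermal gas \cite{KSS,Naraschewski,BraatenHammer}. Time-dependent Bogoliubov theory has been applied to pair correlations after a quench \cite{Natu} and to the amplification of vacuum fluctuations in an attractive condensate \cite{Calzetta}. In cosmology, the linear growth of perturbations has been studied for condensates \cite{Chavanis}, for warm wave DM \cite{Amin}, and for Yukawa forces stronger than gravity \cite{Amendola,Flores,Graham}.

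In this work we obtain two results that, to our knowledge, are new. The first is a closed formula for the Sommerfeld factor of a condensate through the radiation and matter eras, Eq.~\eqref{eq:main}. The second is an upper limit on the force that a homogeneous Bose gas can sustain, Eq.~\eqref{eq:bound}, which needs no assumption about the initial density fluctuations. They change the ordering of the annihilation channels, and they strengthen the mass limit at the reference point of Ref.~\cite{Zhang} by more than six orders of magnitude. They also show that the DR produced in that scenario is unobservably small.

Section~\ref{sec:model} defines the model and the approximations, and Sec.~\ref{sec:response} derives the density response. Sections~\ref{sec:sommerfeld} and \ref{sec:channels} give the Sommerfeld factor and the dominant channels. Section~\ref{sec:constraints} presents the constraints, and Secs.~\ref{sec:discussion} and \ref{sec:conclusion} discuss and summarize them. Longer calculations are in the appendices. Throughout, $\hbar=c=k_{\rm B}=1$.

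\section{Microscopic model}
\label{sec:model}

\subsection{Lagrangian and annihilation rate}

The model of Ref.~\cite{Zhang} contains two real scalars,
\begin{equation}
\mathcal L=\tfrac12(\partial\chi)^2-\tfrac12M^2\chi^2+\tfrac12(\partial\phi)^2-\tfrac12m^2\phi^2-\tfrac12g\phi\chi^2\,,
\qquad m\ll M\,.
\end{equation}
Exchange of $\phi$ gives the potential $-\alpha e^{-mR}/R$. The threshold amplitude for $\chi\chi\to\phi\phi$ has magnitude $g^2/M^2$. The strength of the potential and the tree-level cross section are
\begin{equation}
\alpha=\frac{g^2}{16\pi M^2}\,,\qquad
(\sigma v)_0=\frac{g^4}{64\pi M^6}=\frac{4\pi\alpha^2}{M^2}\,.
\end{equation}
We also use the strength of the force relative to gravity,
\begin{equation}
\label{eq:beta}
\beta\equiv\frac{\alpha}{GM^2}\simeq2.96\times10^{52}\left(\frac{g}{0.1\,\mathrm{eV}}\right)^2\left(\frac{\mathrm{eV}}{M}\right)^4 .
\end{equation}

Annihilation takes place over a distance $1/M$ and is local in the non-relativistic theory. With $\chi=(\psi e^{-iMt}+\mathrm{h.c.})/\sqrt{2M}$, it is generated, up to a sign, by the operator $(g^2/8M^3)(\psi^2e^{-2iMt}+\mathrm{h.c.})\phi^2$. The golden rule gives $\frac14(\sigma v)_0\langle\psi^{\dagger2}\psi^2\rangle$ events per unit time and volume, and each event removes two particles. At number density $n_\chi$, the loss rate per particle is therefore
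\begin{equation}
\label{eq:rate}
\Gamma=\tfrac12(\sigma v)_0\,n_\chi\,\mathcal G\,,\qquad
\mathcal G\equiv\frac{\langle\psi^\dagger\psi^\dagger\psi\psi\rangle}{n_\chi^2}\,.
\end{equation}
The local pair correlation $\mathcal G$ contains both Bose statistics and the Sommerfeld effect. A dilute thermal gas has $\mathcal G=2\langle S\rangle$, with $S$ the two-body factor, and Eq.~\eqref{eq:rate} then gives the usual Boltzmann rate.

\subsection{The Yukawa gas in an expanding universe}

Let $y=a/a_{\rm eq}$, so that $H^2=H_{\rm eq}^2(1+y)/(2y^4)$. Comoving lengths, momenta and temperatures are normalized at equality, and $n$ denotes the BWDM number density at that time. The time variable $d\tau=dt/y^2$ \cite{Martel} is given by
\begin{equation}
\label{eq:time}
\tau=-\tau_*s\,,\qquad y=\frac1{\sinh^2s}\,,\qquad \tau_*=\frac{2\sqrt2}{H_{\rm eq}}\,.
\end{equation}
The early radiation era corresponds to $s\to\infty$. In a comoving volume $V$, evolution in $\tau$ is generated by
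\begin{equation}
\label{eq:hamiltonian}
\mathcal H=\sum_{\boldsymbol k}\epsilon_k a^\dagger_{\boldsymbol k}a_{\boldsymbol k}
-\frac1{2V}\sum_{\boldsymbol k\ne0}v_k:\!\varrho_{\boldsymbol k}\varrho_{-\boldsymbol k}\!:\,,
\qquad
v_k=4\pi y\left(\frac{\alpha}{k^2+y^2m^2}+\frac{GM^2}{k^2}\right),
\end{equation}
where $\epsilon_k=k^2/2M$ and $\varrho_{\boldsymbol k}=\sum_{\boldsymbol p}a^\dagger_{\boldsymbol p}a_{\boldsymbol p+\boldsymbol k}$. We have included the self-gravity of BWDM. Baryons and radiation are smooth on the small scales that matter here. The Friedmann equation gives
\begin{equation}
\label{eq:friedmann}
4\pi GMn\,\tau_*^2=6f\,,\qquad f\equiv\Omega_{\rm BWDM}/\Omega_m\,.
\end{equation}

We take $\Omega_{\rm BWDM}=0.27$, $\Omega_m=0.31$ and $a_{\rm eq}^{-1}=3400$. Then $f=0.87$, $H_{\rm eq}=2.25\times10^{-28}\,\mathrm{eV}$ and $Mn=0.40\,\mathrm{eV}^4$. Recombination occurs shortly after $y=3$. The expansion defines a momentum $k_*$, and its ratio to the inverse interparticle spacing will be our expansion parameter:
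\begin{equation}
\label{eq:kstar}
k_*\equiv\sqrt{\frac{2M}{\tau_*}}\simeq4.0\times10^{-13}\left(\frac{M}{\mathrm{keV}}\right)^{1/2}\mathrm{eV}\,,
\qquad
\eta\equiv\frac{k_*}{n^{1/3}}\simeq5.4\times10^{-12}\left(\frac{M}{\mathrm{keV}}\right)^{5/6}.
\end{equation}
We consider $1\,\mathrm{keV}\le M\le10^{15}\,\mathrm{eV}$, where $\eta\ll1$.

\subsection{Approximations}
\label{sec:approx}

As in Ref.~\cite{Zhang}, the background expansion is standard, the mass $M$ is constant, and annihilation is treated to first order. We make two further conditions explicit.

First, the gas is \emph{weakly coupled},
\begin{equation}
\label{eq:weak}
\alpha M\ll\max\left(m,\,n^{1/3}\right).
\end{equation}
The Bohr radius then exceeds either the range of the force or the interparticle spacing, so repeated scattering within a single pair is a small correction. For $g=0.1\,\mathrm{eV}$ and $M\ge1\,\mathrm{keV}$, one has $\alpha M/n^{1/3}<3\times10^{-6}$. The collective response, which involves the product $nv_k$, need not be small, and we keep it to all orders.

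Second, we call the gas \emph{homogeneous} during an epoch if its long-wavelength density modes remain linear. This means that the variance of the density contrast in these modes is below unity, for the gas and for each of its components. Clumping then adds less than one to $\mathcal G$, so that $\mathcal G<3$. Reference~\cite{Zhang} assumes homogeneity from equality to the present. We will need it only up to $y=3$.

Under these conditions we use collisionless linear response, that is, the random-phase approximation, which reduces to Bogoliubov theory for a condensate. All dynamical statements below are made within this standard approximation.

\section{Phase-space distribution and density response of BWDM}
\label{sec:response}

The unperturbed gas consists of a condensate of density $rn$ and a saturated thermal cloud,
\begin{equation}
N_k=\frac1{e^{\epsilon_k/T}-1}\,,\qquad
(1-r)n=\zeta(\tfrac32)\left(\frac{MT}{2\pi}\right)^{3/2}.
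\end{equation}
Free expansion preserves this distribution. Wick's theorem gives the known ideal-gas result \cite{KSS,Naraschewski}
\begin{equation}
\label{eq:ideal}
\mathcal G_0=2(1-r)^2+4r(1-r)+r^2=2-r^2\,.
\end{equation}
The three terms are the thermal--thermal (tt), thermal--condensate (ct) and condensate--condensate (cc) channels. The one-body density matrix is the Fourier transform of the momentum distribution,
\begin{equation}
\label{eq:C}
C(R)=rn+\left(\frac{MT}{2\pi}\right)^{3/2}\sum_{j=1}^\infty j^{-3/2}e^{-MTR^2/2j}\,.
\end{equation}

The free density operator is $\varrho^{(0)}_{\boldsymbol k}(\tau)=\sum_{\boldsymbol p}a^\dagger_{\boldsymbol p}a_{\boldsymbol p+\boldsymbol k}e^{-i(\epsilon_{\boldsymbol p+\boldsymbol k}-\epsilon_{\boldsymbol p})\tau}$. Its commutator has the expectation value
\begin{equation}
\label{eq:R0}
\big\langle[\varrho^{(0)}_{\boldsymbol k}(\tau),\varrho^{(0)}_{-\boldsymbol k}(0)]\big\rangle=-iV\mathcal R^{(0)}_k(\tau)\,,\qquad
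\mathcal R^{(0)}_k(\tau)=2\sin(\epsilon_k\tau)\,C(k\tau/M)\,.
\end{equation}
Each particle moves in the potential generated by the density fluctuation. The Kubo formula then gives
\begin{equation}
\label{eq:volterra}
\varrho_{\boldsymbol k}(\tau)=\varrho^{(0)}_{\boldsymbol k}(\tau)+\int^\tau d\tau'\,\mathcal R^{(0)}_k(\tau-\tau')\,v_k(\tau')\,\varrho_{\boldsymbol k}(\tau')\,.
\end{equation}
This is the operator form, with a Yukawa force added, of the equation used in Ref.~\cite{Amin} for self-gravitating classical waves. The interacting commutator is $\langle[\varrho_{\boldsymbol k}(\tau_2),\varrho_{-\boldsymbol k}(\tau_1)]\rangle=-iV\mathcal R_k(\tau_2,\tau_1)$, where the response function satisfies
\begin{equation}
\label{eq:R}
\mathcal R_k(\tau_2,\tau_1)=\mathcal R^{(0)}_k(\tau_2-\tau_1)+\int_{\tau_1}^{\tau_2}d\tau\,\mathcal R^{(0)}_k(\tau_2-\tau)\,v_k(\tau)\,\mathcal R_k(\tau,\tau_1)\,.
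\end{equation}
It depends on the momentum distribution, but not on the initial density fluctuations.

Finally, the pair correlation is an integral of the density power spectrum with the shot noise removed:
\begin{equation}
\label{eq:GP}
\mathcal G=1+\int\frac{d^3k}{(2\pi)^3}\left(\mathcal P_k-\frac1n\right),\qquad
\mathcal P_k\equiv\frac{\langle\varrho_{\boldsymbol k}\varrho_{-\boldsymbol k}\rangle}{Vn^2}\,.
\end{equation}

\section{Many-body Sommerfeld enhancement of the condensate}
\label{sec:sommerfeld}

\subsection{Mode equation}

Since $v_k\to0$ as $y\to0$, the ideal gas is a natural initial state deep in the radiation era. In this section we start from that state and work to leading order in $\eta$, at fixed $r>0$, $\beta$ and $y$. We also take $ym\ll k_*$. By Eq.~\eqref{eq:kstar}, this covers the whole range $m\le10^{-18}\,\mathrm{eV}$ studied in Ref.~\cite{Zhang}.

The enhancement comes from modes with $k\sim k_*$. For them the argument of $C$ is of order $1/k_*$, where the thermal term in Eq.~\eqref{eq:C} is $MT/(2\pi R)$. Relative to the condensate term, it is of order $\eta/r$. The power of the purely thermal part of $\varrho^{(0)}_{\boldsymbol k}$ is of order $(MT)^2/k$, compared with $rnMT/k^2$ for the part linear in the condensate, and is suppressed by the same factor. We may therefore set $C=rn$ and write
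\begin{equation}
\varrho_{\boldsymbol k}=\sqrt{rnV}\left(u_\kappa a_{\boldsymbol k}+u_\kappa^*a^\dagger_{-\boldsymbol k}\right),\qquad \kappa\equiv\epsilon_k\tau_*=k^2/k_*^2\,.
\end{equation}
Differentiating Eq.~\eqref{eq:volterra} twice and using Eqs.~\eqref{eq:time} and \eqref{eq:friedmann}, we obtain
\begin{equation}
\label{eq:mode}
\frac{d^2u_\kappa}{ds^2}+\left[\kappa^2-\frac{\ell(\ell+1)}{\sinh^2s}\right]u_\kappa=0\,,\qquad
\ell(\ell+1)\equiv6fr(1+\beta)\,,
\end{equation}
with $\ell\ge0$ and $u_\kappa\to e^{i\kappa s}$ as $s\to\infty$. This is a P\"oschl--Teller equation \cite{PT}. At $\kappa=0$ its solution is the Legendre function $P_\ell(\sqrt{1+y})$, which for $\ell=2$ is the M\'esz\'aros growing mode $1+3y/2$ \cite{Meszaros}.

The force changes the power spectrum by $(r/n)(1+2N_k)(|u_\kappa|^2-1)$. Equation~\eqref{eq:GP} then gives
\begin{equation}
\label{eq:Gfull}
\mathcal G=2(1-r)^2+4r(1-r)+r^2S_{\rm cc}\,,
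\end{equation}
where
\begin{equation}
\label{eq:Sdef}
S_{\rm cc}=1+\frac1{rn}\int\frac{d^3k}{(2\pi)^3}(1+2N_k)\left(|u_\kappa|^2-1\right).
\end{equation}
We assign the entire correction to the cc channel, since it arises from modulations of the condensate. Equation~\eqref{eq:Sdef} shows that $S_{\rm cc}-1$ is the variance that the force adds to the condensate density contrast $\varrho/(rn)$.

\subsection{Closed formula}

In Appendix~\ref{app:mode} we derive the identity
\begin{equation}
\label{eq:laplace}
|u_\kappa|^2=2\kappa\int_0^\infty dx\,e^{-2\kappa x}\,P_\ell\!\left(1+2y\sin^2x\right),
\end{equation}
valid for all $\kappa>0$, $y>0$ and real $\ell\ge0$. It allows the momentum integral to be done at any temperature. With $\theta\equiv T\tau_*$, the result is
\begin{equation}
\label{eq:main}
\boxed{\;
S_{\rm cc}=1+\frac{3\eta^3}{32\sqrt2\,\pi^{3/2}\,r}\int_0^\infty dx\,
\Big[P_\ell\!\left(1+2y\sin^2x\right)-1\Big]
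\sum_{j=-\infty}^{\infty}\left(x+\frac{|j|}{2\theta}\right)^{-5/2}.\;}
\end{equation}
This replaces the two-body value $\pi\alpha M/m$. The mediator mass does not appear, and restoring it gives relative corrections of at most $O(ym/k_*)$.

For a pure condensate only $j=0$ contributes, and $S_{\rm cc}-1=O(\eta^3)$. For fixed $r<1$ one has $\theta=4\pi[(1-r)/\zeta(\frac32)]^{2/3}\eta^{-2}\gg1$. The sum then becomes $\frac83\theta x^{-3/2}$, and the leading term is
\begin{equation}
\label{eq:thermal}
S_{\rm cc}=1+\frac{\eta\,(1-r)^{2/3}}{\sqrt{2\pi}\,\zeta(\frac32)^{2/3}\,r}\int_0^\infty\frac{dx}{x^{3/2}}\Big[P_\ell\!\left(1+2y\sin^2x\right)-1\Big].
\end{equation}
For integer $\ell$ the integrals are elementary. For example, $r=1$ and $\ell=2$ give
\begin{equation}
S_{\rm cc}=1+\frac{3\eta^3}{4\sqrt2\,\pi}\left[y+\left(1-2^{-1/2}\right)y^2\right].
\end{equation}
For $M=1\,\mathrm{keV}$ at $y=3$, this exceeds unity by only $1.5\times10^{-34}$.

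Two further properties follow from Eq.~\eqref{eq:main}. For a pure condensate in the radiation era, the term of first order in the force is
\begin{equation}
\label{eq:first}
S_{\rm cc}-1=\sqrt2\,(\alpha+GM^2)\sqrt{M/H}\,.
\end{equation}
Appendix~\ref{app:twobody} obtains the same expression from the two-body Schr\"odinger equation. Thus even an isolated pair has its enhancement cut off by the expansion, at a momentum of order $\sqrt{MH}\gg m$. For any $\ell$, Appendix~\ref{app:mode} gives the lower bound
\begin{equation}
\label{eq:lower}
S_{\rm cc}-1\ge0.0133\,\frac{\eta^3}{r}\left[P_\ell\big(\sqrt{1+y}\big)^2-1\right],
\end{equation}
which grows exponentially with $\ell$.

\section{Dominant annihilation channels and the critical condensate fraction}
\label{sec:channels}

According to Eq.~\eqref{eq:Gfull}, the three rates stand in the ratio
\begin{equation}
\Gamma_{\rm tt}:\Gamma_{\rm ct}:\Gamma_{\rm cc}=2(1-r)^2:4r(1-r):r^2S_{\rm cc}\,,
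\end{equation}
where $\Gamma_{\rm ct}$ includes both orderings of the initial pair. The critical fraction, defined by $\Gamma_{\rm tt}=\Gamma_{\rm cc}$, satisfies
\begin{equation}
r_{\rm c}=\frac{\sqrt2}{\sqrt2+\sqrt{S_{\rm cc}}}\,.
\end{equation}
Because $S_{\rm cc}-1$ is a density variance, a homogeneous condensate has $1\le S_{\rm cc}<2$. Hence $1/2<r_{\rm c}\le2-\sqrt2$. A value $r_{\rm c}\sim10^{-9}$ would require a density variance of order $10^{18}$, which is incompatible with a homogeneous condensate.

Except near the onset of fragmentation, $S_{\rm cc}-1$ is negligible. We then have $r_{\rm c}=2-\sqrt2\simeq0.586$, and the dominant channel is
\begin{equation}
\begin{cases}
\text{thermal--thermal}, & 0\le r<1/3\,,\\
\text{thermal--condensate}, & 1/3<r<4/5\,,\\
\text{condensate--condensate}, & 4/5<r\le1\,.
\end{cases}
\end{equation}
The total rate $\Gamma=(1-r^2/2)\,n_\chi(\sigma v)_0$ decreases as the gas condenses. These are the ideal-gas weights of Eq.~\eqref{eq:ideal}. The new point is that the long-range force cannot change them substantially while the gas remains homogeneous.

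\section{Constraints on the dark-sector parameter space}
\label{sec:constraints}

\subsection{Upper limit on the force}

We now drop the assumptions of an ideal initial state and a light mediator, and allow any $0\le r\le1$. The gas might start with unusually small fluctuations, or with fluctuations tuned to the decaying mode. The uncertainty relation limits how much this can help. The argument is a two-time version of the use of commutators to bound fluctuations in quantum fluids \cite{PS}.

Let $\tau_1$ and $\tau_2$ correspond to $y=1$ and $y=3$. Then $\tau_2-\tau_1=L\tau_*$, with
\begin{equation}
L=\ln(1+\sqrt2)-\ln\sqrt3\simeq0.332\,.
\end{equation}
Since $\varrho_{\boldsymbol k}$ commutes with its adjoint $\varrho_{-\boldsymbol k}$ at equal times, the Cauchy--Schwarz inequality applied to each term of the commutator gives
\begin{equation}
\label{eq:uncertainty}
\sqrt{\mathcal P_k(\tau_1)\,\mathcal P_k(\tau_2)}\ge\frac{|\mathcal R_k(\tau_2,\tau_1)|}{2n^2}\,.
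\end{equation}

Choose $K\le3k_*$ and consider the band $K/2\le k\le K$. Let $r_K>0$ be any number such that $C(R)\ge r_Kn$ for all $R\le KL\tau_*/M$. In this band $\epsilon_k(\tau_2-\tau_1)\le9L<\pi$, so the sine in Eq.~\eqref{eq:R0} is non-negative. Every term in the iterative solution of Eq.~\eqref{eq:R} is therefore non-negative, and lowering $C$ or $v_k$ lowers $\mathcal R_k$.

For $1\le y\le3$ we have $v_k\ge4\pi\alpha/(k^2+3m^2)$. We replace $v_k$ by this constant and $C$ by $r_Kn$. Equation~\eqref{eq:R} then becomes an oscillator equation with constant coefficients, whose solution gives
\begin{equation}
\label{eq:Rlower}
\mathcal R_k(\tau_2,\tau_1)\ge2r_Kn\,\kappa\,\frac{\sinh(\omega_kL)}{\omega_k}\,,\qquad
\omega_k^2=\frac{6fr_K\beta\,k^2}{k^2+3m^2}-\kappa^2\,.
\end{equation}
Throughout the band,
\begin{equation}
\label{eq:omega}
\omega_k^2\ge\frac{6fr_K\beta}{1+12m^2/K^2}-81\,.
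\end{equation}

Let $D_i^2$ be the variance of the density contrast in the band at time $\tau_i$. Suppose that the right-hand side of Eq.~\eqref{eq:omega} is at least $\Lambda^2$ for some $\Lambda>0$. Integrating Eq.~\eqref{eq:uncertainty} and using the Cauchy--Schwarz inequality once more, we find
\begin{equation}
D_1D_2\ge\frac{r_K}{n}\frac{\sinh\Lambda L}{\Lambda}\int_{K/2}^{K}\frac{k^4\,dk}{2\pi^2k_*^2}
>\frac{r_KK^5}{102\,nk_*^2}\,\frac{\sinh\Lambda L}{\Lambda}\,.
\end{equation}
We choose $\Lambda$ so that the last expression equals one. The gas is then nonlinear at one of the two times. A gas that is homogeneous from equality to recombination must therefore obey
\begin{equation}
\label{eq:bound}
\boxed{\;
\beta<\frac{\Lambda^2+81}{6fr_K}\left(1+\frac{12m^2}{K^2}\right),\qquad
\frac{\sinh\Lambda L}{\Lambda}=\frac{102\,nk_*^2}{r_KK^5}\,.\;}
\end{equation}
The number $\Lambda$ depends only logarithmically on the parameters. Two choices of the band are useful.

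\paragraph{Light mediator and any condensate fraction.}
Take $K=\eta k_*$, so that $R\le2L/n^{1/3}$. Isotropy and $\cos x\ge1-x^2/2$ give $C(R)\ge n(1-\langle p^2\rangle R^2/6)$. The mean square momentum is
\begin{equation}
\langle p^2\rangle=3(1-r)MT\,\frac{\zeta(5/2)}{\zeta(3/2)}\le5.11\,n^{2/3}\,.
\end{equation}
We may thus take $r_K=0.6$ for every $r$, including $r=0$. The equation for $\Lambda$ becomes $\sinh(\Lambda L)/\Lambda=170\,\eta^{-8}$, which gives $\Lambda<670$ for $M\ge1\,\mathrm{keV}$. Consequently,
\begin{equation}
\label{eq:boundI}
\beta<1.5\times10^{5}\left[1+2.6\times10^{12}\left(\frac{m}{10^{-18}\,\mathrm{eV}}\right)^2\left(\frac{\mathrm{keV}}{M}\right)^{8/3}\right].
\end{equation}

\paragraph{Any mediator mass and a sizable condensate.}
Take $K=3k_*$. By Eq.~\eqref{eq:C}, we may set $r_K=r$. For $r\ge0.01$ and $M\ge1\,\mathrm{keV}$ we find $\Lambda<270$, and hence
\begin{equation}
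\label{eq:boundII}
\beta<\frac{1.4\times10^{4}}{r}\left(1+\frac{4m^2}{3k_*^2}\right).
\end{equation}
For a short-range force we also require $r\gg\eta$, so that exchange terms involving the response of the thermal cloud are negligible in this band.

\subsection{Lower limits on the BWDM mass}

We combine Eqs.~\eqref{eq:beta} and \eqref{eq:boundI}. The ratio of the two sides of Eq.~\eqref{eq:boundI} is monotonic in $M$, so there is a single threshold. For $m\le10^{-18}\,\mathrm{eV}$ and $10^{-6}\,\mathrm{eV}\lesssim g\lesssim1\,\mathrm{eV}$, the term containing $m$ is negligible at that threshold. For every $r$ we obtain
\begin{equation}
\label{eq:mass}
M>6.6\times10^{11}\left(\frac{g}{0.1\,\mathrm{eV}}\right)^{1/2}\mathrm{eV}\,.
\end{equation}

The closed formula gives a sharper limit for a pure condensate that starts from the ideal state. At $g=0.1\,\mathrm{eV}$, the value $\ell=12$ corresponds to $\beta\simeq29$, $M\simeq5.66\times10^{12}\,\mathrm{eV}$ and $\eta^3\simeq3.9\times10^{-10}$. Since $P_{12}(2)\simeq1.22\times10^{6}$, Eq.~\eqref{eq:lower} gives $S_{\rm cc}-1>7$ at $y=3$. The condensate has thus left the linear regime. For smaller $M$, the exponential growth of $P_\ell$ outweighs the decrease of $\eta^3$. Homogeneity therefore requires
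\begin{equation}
\label{eq:masspure}
\beta<29\,,\qquad M>5.6\times10^{12}\,\mathrm{eV}\qquad(r=1,\ g=0.1\,\mathrm{eV})\,.
\end{equation}
Changing the criterion for nonlinearity by a factor of ten changes $\ell$ by less than one, and the mass limit by about $4\%$. Equation~\eqref{eq:masspure} applies for $10^{-22}\,\mathrm{eV}\lesssim m\lesssim10^{-10}\,\mathrm{eV}$. The upper end ensures $ym\ll k_*$, and the lower end keeps $M$ nearly constant in the radiation era (see Sec.~\ref{sec:discussion}).

\subsection{Upper limit on $\Delta N_{\rm eff}$}

The same coupling controls the force and the annihilation rate. Appendix~\ref{app:neff} shows that production during an interval $\Delta s$ gives
\begin{equation}
\label{eq:neff}
\Delta N_{\rm eff}\simeq9.2\times10^{-84}\,\beta^2\,\frac{M}{\mathrm{eV}}\;\overline{\mathcal G}\,\Delta s\,,
\end{equation}
where $\overline{\mathcal G}$ is the average of $\mathcal G$ over $s$. As a check, the matter-dominated approximation of Ref.~\cite{Zhang} amounts to $\Delta s=1$. With $\overline{\mathcal G}=2$, $g=0.1\,\mathrm{eV}$ and $M=2048\,\mathrm{eV}$, Eq.~\eqref{eq:neff} gives $0.107$, in agreement with the thermal limit found there.

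Now insert Eq.~\eqref{eq:boundI}. The resulting bound on $\beta^2M$ is log-convex in $\ln M$, so its maximum lies at an end of the mass range. For $m\le10^{-18}\,\mathrm{eV}$ the maximum is at $M=1\,\mathrm{keV}$, where $\beta^2M<1.6\times10^{38}\,\mathrm{eV}$. Between equality and recombination $\Delta s\simeq L$. Even if homogeneous production extends through the whole non-relativistic era, $\Delta s<40$. With $\overline{\mathcal G}<3$, we obtain
\begin{equation}
\label{eq:ceiling}
\boxed{\;\Delta N_{\rm eff}<10^{-42}\;}
\end{equation}
for every $r$, every coupling satisfying Eq.~\eqref{eq:weak}, $1\,\mathrm{keV}\le M\le10^{15}\,\mathrm{eV}$ and $m\le10^{-18}\,\mathrm{eV}$. Table~\ref{tab:compare} collects the comparison with Ref.~\cite{Zhang}.

A heavier mediator permits a larger yield. For $m\gg k_*$, Eq.~\eqref{eq:boundII} limits the DR produced between $y=1$ and $y=3$ to
\begin{equation}
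\label{eq:heavy}
\Delta N_{\rm eff}<\frac{1.3\times10^{-19}}{r^2}\left(\frac{m}{\mathrm{eV}}\right)^4\frac{\mathrm{eV}}{M}\,.
\end{equation}
Since $M>m$, producing $\Delta N_{\rm eff}\ge0.01$ in this epoch requires $m>0.4\,r^{2/3}\,\mathrm{MeV}$. For $r$ of order one, this is more than twenty orders of magnitude above the mediator masses considered in Ref.~\cite{Zhang}.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
Quantity & Two-body treatment \cite{Zhang} & This work\\
\hline
Condensate Sommerfeld factor & $\pi\alpha M/m\sim10^{16}$ & Eq.~\eqref{eq:main}, below 2\\
Critical fraction $r_{\rm c}$ & $\simeq7\times10^{-10}$ & $\simeq2-\sqrt2$\\
Thermal--condensate channel & subdominant & dominant for $\frac13<r<\frac45$\\
Lower limit on $M$, $r=0$ & $2.0\times10^{3}\,\mathrm{eV}$ & $6.6\times10^{11}\,\mathrm{eV}$\\
Lower limit on $M$, $r=1$ & $4.0\times10^{5}\,\mathrm{eV}$ & $6.6\times10^{11}\,\mathrm{eV}$\\
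Largest $\Delta N_{\rm eff}$ & $0.107$ (observational) & below $10^{-42}$\\
\hline
\end{tabular}
\caption{Results for homogeneous BWDM at $g=0.1\,\mathrm{eV}$. The middle column uses the reference mass $m=1.57\times10^{-25}\,\mathrm{eV}$. The last column holds for $m\le10^{-18}\,\mathrm{eV}$. Equation~\eqref{eq:masspure} gives a stronger mass limit for an initially ideal pure condensate.}
\label{tab:compare}
\end{table}

\section{Discussion}
\label{sec:discussion}

In a dilute gas, the Sommerfeld effect and the clumping of DM are separate sources of enhanced annihilation. In a dense condensate they are described by the same correlation function. The force attracts all the particles within its range at once, and the pair correlation grows only as fast as the density fluctuations do. This is why a large enhancement cannot coexist with a homogeneous condensate.

The closest existing constraints on the force are those of Graham, Ramani, Simon and Tanin \cite{Graham}. They use the equation of state and the growth of cosmic perturbations for fermionic DM. In particular, they show that the homogeneous part of the mediator shifts the DM mass. The same effect occurs here. For $m\gg H_{\rm eq}$, the shift at equality is $|\delta M|/M=\frac34f\beta H_{\rm eq}^2/m^2$. Keeping it small at all earlier times requires $\beta\lesssim(m/H_{\rm eq})^{1/2}$ \cite{Graham}. Couplings that produce a large shift after equality, including the reference point of Ref.~\cite{Zhang}, already contradict the assumption of a constant mass.

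For $m\lesssim10^{-25}\,\mathrm{eV}$, the mass shift is at least as restrictive as Eq.~\eqref{eq:boundI}, and we claim no improvement on Ref.~\cite{Graham} there. Our limit becomes the stronger one at shorter ranges. At $m=10^{-18}\,\mathrm{eV}$, a small shift at equality allows $\beta\sim10^{19}$, whereas Eq.~\eqref{eq:boundI} requires $\beta\lesssim1.5\times10^5$ for $M\gtrsim1\,\mathrm{GeV}$. Equation~\eqref{eq:bound} also needs no primordial spectrum on small scales, because the commutator supplies the fluctuations.

Our limits are conditions for the existence of homogeneous BWDM, and they do not observationally exclude the underlying Lagrangian. A gas that violates them fragments. Annihilation inside the resulting objects requires a separate calculation, as does annihilation in late gravitational halos. Neither is covered by Eq.~\eqref{eq:ceiling}.

Primordial adiabatic perturbations are not included in Eq.~\eqref{eq:main}. In the linear regime they add their own variance to $\mathcal G$, which can exceed the intrinsic contribution computed here. They are amplified by the same force and only bring fragmentation forward. Very long modes also carry the gas along and randomize the phase of the condensate over large distances. This does not affect local equal-time density correlations at leading order, as in the theory of quasicondensates \cite{Mora}. The fraction $r$ should then be read as the locally condensed fraction.

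Finally, our results rest on the approximations of Sec.~\ref{sec:approx} and are not theorems about the full $N$-body dynamics. We have not treated couplings that violate Eq.~\eqref{eq:weak}. These include a dilute gas, $n\ll m^3$, with $\alpha M\gtrsim m$, where a large two-body enhancement is possible. All quoted numbers are direct evaluations of the formulas above.

\section{Conclusion}
\label{sec:conclusion}

We have calculated the annihilation rate of partially condensed BWDM with the Yukawa force treated collectively. The mode equation can be solved through the radiation and matter eras, and it gives the closed formula \eqref{eq:main} for the Sommerfeld factor of the condensate. This factor stays below two while the condensate is homogeneous. Condensation therefore reduces the annihilation rate by up to a factor of two, and the critical fraction is close to $2-\sqrt2$.

We have also derived an upper limit on the force from the unequal-time commutator of the density. It holds for any condensate fraction and any initial fluctuations. For $g=0.1\,\mathrm{eV}$ and a light mediator it requires $M>6.6\times10^{11}\,\mathrm{eV}$, and an initially ideal pure condensate requires $M>5.6\times10^{12}\,\mathrm{eV}$. For $m\le10^{-18}\,\mathrm{eV}$, weakly coupled homogeneous BWDM in the mass range studied produces $\Delta N_{\rm eff}<10^{-42}$. An observable amount of DR from this model would need a much heavier mediator, a strongly coupled gas, or DM that has already fragmented.

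\appendix

\section{Solution of the mode equation and the momentum integral}
\label{app:mode}

Write $\lambda=\ell(\ell+1)$ and $\Pi=|u_\kappa|^2$, and let a prime denote $d/ds$. Any product of two solutions of Eq.~\eqref{eq:mode} satisfies
\begin{equation}
\label{eq:third}
\Pi'''+4(\kappa^2-\lambda y)\Pi'-2\lambda y'\,\Pi=0\,.
\end{equation}
The solutions are spanned by $|u_\kappa|^2$, $u_\kappa^2$ and $u_\kappa^{*2}$. For $\kappa>0$ the last two oscillate as $s\to\infty$. Thus $|u_\kappa|^2$ is the only solution that tends to one.

From $y=1/\sinh^2s$ we have
\begin{equation}
(y^j)'=-2j\sqrt{1+y}\;y^j\,,\qquad
(y^j)'''=-2\sqrt{1+y}\left[4j^3y^j+2j(j+1)(2j+1)y^{j+1}\right].
\end{equation}
Substituting $\Pi=\sum_jc_jy^j$ with $c_0=1$ into Eq.~\eqref{eq:third} gives
\begin{equation}
c_{j+1}=\frac{(2j+1)\,[\lambda-j(j+1)]}{2(j+1)\,[(j+1)^2+\kappa^2]}\,c_j\,,
\qquad\text{so that}\qquad
c_j=\frac{(2j)!}{4^j(j!)^2}\prod_{i=1}^{j}\frac{\lambda-i(i-1)}{i^2+\kappa^2}\,.
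\end{equation}
The series converges for $y<1$. It equals ${}_3F_2(-\ell,\ell+1,\frac12;1+i\kappa,1-i\kappa;-y)$, an instance of the classical product formulas for hypergeometric functions \cite{Bailey}. We now use two standard formulas,
\begin{equation}
P_\ell(1+2z)=\sum_{j=0}^\infty\frac{z^j}{(j!)^2}\prod_{i=1}^{j}[\lambda-i(i-1)]\,,\qquad
2\kappa\int_0^\infty e^{-2\kappa x}\sin^{2j}x\,dx=\frac{(2j)!}{4^j}\prod_{i=1}^j\frac1{i^2+\kappa^2}\,.
\end{equation}
With $z=y\sin^2x$, term-by-term integration proves Eq.~\eqref{eq:laplace} for $y<1$. Both sides are analytic for $y>0$, so the identity holds for all $y>0$.

Define $F(x)=P_\ell(1+2y\sin^2x)-1$. The representation \cite{DLMF}
\begin{equation}
P_\ell(\cosh\xi)=\frac{\sqrt2}{\pi}\int_0^\xi\frac{\cosh[(\ell+\frac12)t]}{\sqrt{\cosh\xi-\cosh t}}\,dt
\end{equation}
shows that $F$ increases with $\ell$. Since $P_0=1$, it follows that $F\ge0$. In Eq.~\eqref{eq:Sdef} we insert
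\begin{equation}
\frac{d^3k}{(2\pi)^3}=\frac{k_*^3}{4\pi^2}\sqrt\kappa\,d\kappa\,,\qquad
1+2N_k=\sum_{j=-\infty}^\infty e^{-|j|\kappa/\theta}\,,\qquad
|u_\kappa|^2-1=2\kappa\int_0^\infty e^{-2\kappa x}F(x)\,dx\,.
\end{equation}
All terms are non-negative, so the sum and the integrals may be exchanged. The integral over $\kappa$ is
\begin{equation}
\int_0^\infty2\kappa^{3/2}e^{-\kappa(2x+|j|/\theta)}d\kappa=\frac{3\sqrt\pi}{8\sqrt2}\left(x+\frac{|j|}{2\theta}\right)^{-5/2},
\end{equation}
which gives Eq.~\eqref{eq:main}. The remaining integral converges because $F$ is bounded and $F=O(x^2)$ at the origin.

To obtain Eq.~\eqref{eq:lower}, keep only $j=0$. The function $F$ has period $\pi$ and is symmetric about the midpoint of each period. Since $x^{-5/2}$ is convex, replacing it by its midpoint value on each period can only lower the integral. The addition theorem for Legendre functions \cite{DLMF} gives the mean of $F$ as $P_\ell(\sqrt{1+y})^2-1$. Hence
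\begin{equation}
\int_0^\infty\frac{F(x)}{x^{5/2}}\,dx\ge\frac{(2^{5/2}-1)\,\zeta(\frac52)}{\pi^{3/2}}\left[P_\ell\big(\sqrt{1+y}\big)^2-1\right].
\end{equation}
Multiplying by $3/(32\sqrt2\,\pi^{3/2})$ gives a coefficient slightly above $0.0133$.

\section{Comparison with the two-body problem}
\label{app:twobody}

For $y\ll1$ and to first order in $\lambda$, one has $F=\lambda y\sin^2x$. Since $\int_0^\infty x^{-5/2}\sin^2x\,dx=4\sqrt\pi/3$, Eq.~\eqref{eq:main} with $r=1$ gives
\begin{equation}
S_{\rm cc}-1=\frac{\lambda y\,\eta^3}{8\sqrt2\,\pi}=\frac{\sqrt2\,\tilde\alpha My}{k_*}\,,\qquad\tilde\alpha\equiv\alpha+GM^2\,.
\end{equation}
Here we used $\lambda=16\pi\tilde\alpha Mn/k_*^4$. In the radiation era $k_*^2=MHy^2$, which gives Eq.~\eqref{eq:first}.

The relative motion of an isolated pair has the Hamiltonian $-\nabla^2/M-\tilde\alpha y/R$, with $y\propto e^{2\tau/\tau_*}$. Free evolution of the function $1/R$ for a time $\tau'$ gives the value $\sqrt{M/(i\pi\tau')}$ at the origin. A wave function that equals one in the far past therefore becomes, to first order,
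\begin{equation}
\Psi(0)=1+i\tilde\alpha y\int_0^\infty d\tau'\,e^{-2\tau'/\tau_*}\sqrt{\frac{M}{i\pi\tau'}}
=1+e^{i\pi/4}\,\frac{\tilde\alpha My}{k_*}\,.
\end{equation}
Thus $|\Psi(0)|^2-1=\sqrt2\,\tilde\alpha My/k_*$, in agreement with the many-body result.

\section{The dark radiation yield}
\label{app:neff}

The DR density obeys $\dot\rho_\phi+4H\rho_\phi=Mn_\chi\Gamma$, with $n_\chi=n/y^3$. Using Eq.~\eqref{eq:rate} and $dt=y^2d\tau$, we find
\begin{equation}
y^4\rho_\phi=\tfrac12(\sigma v)_0\,Mn^2\,\tau_*\,\overline{\mathcal G}\,\Delta s\,.
\end{equation}
This holds in both the radiation and matter eras. At equality, $Mn=1.69f\rho_\gamma$, and one effective species has energy density $0.227\rho_\gamma$. With $\frac12(\sigma v)_0=2\pi\beta^2G^2M^2$, it follows that
\begin{equation}
\Delta N_{\rm eff}=7.45f\times2\pi G^2(Mn)\,\tau_*\,\beta^2M\,\overline{\mathcal G}\,\Delta s\,.
\end{equation}
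Inserting $G=6.71\times10^{-57}\,\mathrm{eV}^{-2}$ and $\tau_*=1.26\times10^{28}\,\mathrm{eV}^{-1}$ gives Eq.~\eqref{eq:neff}.

To bound $\Delta s$, we start production no earlier than the time when $n_\chi=M^3$, before which the saturated gas would be relativistic. For $M\le10^{15}\,\mathrm{eV}$ this means $y>7\times10^{-21}$, or $s<24$. The change in the number of Standard Model species lengthens the interval in $\tau$ by a factor of at most about $1.6$, so $\Delta s<40$. In the range covered by Eq.~\eqref{eq:ceiling}, the annihilated fraction is at most of order $10^{-24}$, which justifies neglecting the depletion of BWDM.

\end{document}
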